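# Front velocities in saturation models with and without impact parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munier, Salam and Soyez observed numerically that a dipole model with impact-parameter dependence behaves like its one-dimensional counterpart, provided the number $N$ of dipoles at saturation is rescaled. Their data allowed either a constant rescaling factor or one proportional to $\ln N$. We study both models analytically. For the one-dimensional model, we prove the Brunet–Derrida–Mueller–Munier formula for the front velocity, including its $3\ln\ln N$ term, with an error $O(1/\ln^3N)$. We prove that the same formula is an upper bound for the model with impact parameter. The rescaling factor is therefore bounded, and the logarithmic alternative is excluded. For saturation vetoes of slightly shorter range than the one simulated, we also prove a lower bound, which shows that the impact parameter leaves the $1/\ln^2N$ correction unchanged.

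## I. Introduction

High-energy evolution in QCD produces travelling waves in the logarithm of the dipole size [1]. Once dipole-number fluctuations are included, these waves are expected to behave like the fronts of a one-dimensional reaction-diffusion system with $N\sim1/\alpha_s^2$ particles per site [2,3]. This requires that migrations of dipoles between impact parameters be unimportant.

Munier, Salam and Soyez [4] tested this requirement by simulating a model with impact parameter (AIP) and its fixed-impact-parameter reduction (FIP). For $N\le200$, the two agreed after $N$ was multiplied by about $3.8$ in the FIP model. A factor $\ln N/\gamma_c$, the length of the front, was also consistent with the data. Later analytical work on correlations [5] relied on the one-dimensional picture without deriving it.

Deciding between these factors requires the velocity to an accuracy which, to our knowledge, has not been reached rigorously even in one dimension. The phenomenological theory of Refs. [6,7] predicts

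$$
\mathcal V(N)=v_c-\frac{\pi^2\beta\sigma^2}{2(\ln N+3\ln\ln N)^2},\tag{1}
$$

where $v_c$, $\beta$ and $\sigma^2$ are fixed by the linear kernel. The $1/\ln^2N$ term has been proved for branching processes with selection [8,9]. For the stochastic Fisher–KPP equation, Mueller, Mytnik and Quastel [10] bounded the remainder by $O(\ln\ln N/\ln^3N)$, with different coefficients on the two sides. This is exactly the size of the effect of replacing $N$ by $N\ln N$. The combination $\ln N+3\ln\ln N$ appears in theorems on branching Brownian motion [11,12]. These concern times of order $\ln^3N$ and suitable initial conditions, and they do not give the velocity at infinite time.

Here we establish three results.

- The FIP velocity equals (1) up to $O(1/\ln^3N)$.
- The AIP velocity is at most (1), up to $O(1/\ln^3N)$.
- The AIP velocity is at least (1), up to $O(\ln\ln N/\ln^3N)$.

The first two hold for the models of Ref. [4] and exclude an unbounded rescaling factor. The third requires shortening the range of their veto, by any fixed amount.

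Several tools are borrowed. Absorbing walls go back to Refs. [2,6], and moment estimates based on sine martingales follow Ref. [11]. The idea of bounding a velocity by counting successful ancestors is due to Pemantle [13] and to Bérard and Gouéré [8]. The new steps are to carry out this count up to a constant factor in the presence of an impact parameter, and to obtain a matching lower bound in one dimension.

Section II collects estimates for the evolution without saturation. Section III defines the models and states the results, and Sec. IV proves them. Throughout, $C$ and $c$ denote positive constants which may change from line to line. They do not depend on $N$ or on the width $\ell$ introduced below, both of which are taken large.

## II. Analytical preliminaries

### A. The free cascade

Let $t$ be the rapidity multiplied by $\bar\alpha$. A dipole of *level* $i$ has size $r_i=2^{-i}$. In the free cascade, dipoles never disappear. Each one independently emits dipoles of level $i+m$ at the rate

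$$
p(m)=\begin{cases}2^{-m}\ln2,&m\ge0,\\ 1,&m<0.\end{cases}
$$

Set $\kappa(z)=\sum_mp(m)e^{zm}$ for $0<\operatorname{Re}z<\ln2$, and define $\beta$, $v_c$ and $\sigma^2$ by

$$
v_c=\kappa'(\beta)=\kappa(\beta)/\beta,\qquad\sigma^2=\kappa''(\beta).
$$

In the notation of Ref. [4], $\kappa(\gamma\ln2)=\chi(\gamma)$ and $\beta=\gamma_c\ln2$.

To a width $\ell$ we associate

$$
\lambda=\frac{\pi^2\sigma^2}{2(\ell+3A)^2},\qquad v=v_\ell=v_c-\frac\lambda\beta,\tag{2}
$$

where the constant $A$ is fixed below.

A *lineage* is a chain of dipoles, each emitted by the previous one. Its *height* $X_t$ is the level of its most recent member minus $vt$, up to a choice of origin. The height jumps at births and drifts downwards between them.

Let $\tilde P_x$ be the law of the process which starts at $x$, has drift $-v$, and jumps by $m$ at rate $\tilde p(m)=p(m)e^{\beta m}$. Jumps with $m=0$ are counted. The mean number of lineages with prescribed jumps and jump times is $\prod_jp(m_j)\,dt_j$. Comparing with $\tilde P_x$ gives the standard many-to-one formula

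$$
\Big\langle\sum_{\text{lineages at time }t}F\Big\rangle=\tilde E_x\big[e^{\lambda t-\beta(X_t-x)}F\big].\tag{3}
$$

If lineages are instead counted at the birth of their last member, the expression in brackets is summed over the jump times.

Under $\tilde P$, $X$ is a fixed centred process plus the drift $\lambda t/\beta$, which is bounded for $t\le\ell^2$. The classical estimates for centred random walks of finite variance [14], applied at integer times, therefore give the following for $t\le\ell^2$, in either direction of time. Starting at distance $x$ from a wall:

- the probability of avoiding the wall until time $t$ is at most $C(1+x)/\sqrt{1+t}$;
- the probability that the integer-time walk gets to distance $R$ before crossing the wall, within time $t$, is at most $C(1+x)/R$.

Moreover, $\tilde P_x(X_t=y)\le C/\sqrt{1+t}$, because the number of jumps equal to $+1$ is an independent Poisson variable.

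### B. Evolution between two walls

Let $D=(0,\ell)$, let $\tau$ be the exit time from $D$, and set

$$
d(x)=1+\operatorname{dist}(x,\mathbb R\setminus D),\qquad G_t(x,y)=e^{\lambda t}\tilde P_x(X_t=y,\ \tau>t).
$$

Sums over heights run over the accessible lattice points of $D$. We shall prove that, for $x,y\in D$ and any fixed $\varepsilon>0$,

$$
\tilde E_x e^{\lambda\tau}+\sum_yG_t(x,y)d(y)\le Cd(x),\tag{4}
$$

$$
\int_0^{3\ell^3}dt\sum_{y\in[j,j+1)}G_t(x,y)\le Cd(x)d(j),\tag{5}
$$

$$
G_t(y,x)\le C_\varepsilon\,\ell^{-3}e^{\varepsilon(\ell-y+x)}.\tag{6}
$$

We shall also find a constant $K_0$ such that, for $x\in[1,\ell-1]$ and every interval $W\subset[\ell^2,3\ell^3]$ of length $|W|\ge K_0\ell^2$,

$$
\tilde E_x\big[e^{\lambda\tau};\ \tau\in W,\ X_\tau\in[\ell,\ell+1)\big]\ge c\,|W|/\ell^3.\tag{7}
$$

*Sine martingales.* For $\omega$ of order $1/\ell$ and small real $a$,

$$
\omega^{-1}\operatorname{Im}\kappa(\beta+a+i\omega)=v_c+\sigma^2a+O(a^2+\omega^2).
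$$

This equals $v$ for some $a=O(\ell^{-2})$. With that choice, $e^{\lambda_\omega t+aX_t}\sin(\omega X_t+\varphi)$ is a martingale for every $\varphi$, where

$$
\lambda_\omega=\kappa(\beta)+va-\operatorname{Re}\kappa(\beta+a+i\omega)=\tfrac12\sigma^2\omega^2+O(\ell^{-4}).
$$

Both tails of $\tilde p$ are geometric. Given the past and the side of exit, the overshoot at an exit by a jump is therefore a geometric variable plus a number in $[0,1)$. Its mean lies between two positive constants. We take $A$ to be the upper constant plus 2.

First use $h(x)=\omega^{-1}e^{ax}\sin\omega(x+A)$ with $\omega=\pi/(\ell+2A)$. Here $\lambda_\omega>\lambda$, and $h$ is comparable to $d$ on $D$. The conditional mean of $h(X_\tau)$ is $A$ minus the mean overshoot, up to $o(1)$, so it exceeds 1. Optional stopping at $\min(t,\tau)$ gives (4).

Next use $g(x)=\omega^{-1}e^{ax}\sin\omega x$ with $\omega=\pi/\ell$. Now $\lambda_\omega\le\lambda+C/\ell^3$, and the conditional mean of $g(X_\tau)$ is nonpositive. Since $g(y)\le2y$ on $D$, optional stopping gives

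$$
\sum_yG_t(x,y)\,y\ge c\,d(x)\qquad(t\le3\ell^3,\ 1\le x\le\ell-1).\tag{8}
$$

*Proof of (5).* For $t\le\ell^2$, cut $[0,t]$ into three equal parts. Apply the survival estimate to the first part, its time reversal to the last, and the pointwise estimate to the middle one. For $t>\ell^2$, apply this result to the last $\ell^2$ units of time and (4) to the rest. We obtain

$$
G_t(x,y)\le\frac{C\,d(x)d(y)}{(1+\min(t,\ell^2))^{3/2}},\tag{9}
$$

which integrates to (5).

*Proof of (6).* For $t\ge\ell^2$ use (9). If $\ell-y+x\ge\ell/4$, use $G_t\le C\ell$, which follows from (4). There remains the case $t\le\ell^2$, $y\ge3\ell/4$, $x\le\ell/4$.

Paths which oscillate by more than $\ell/20$ within a unit of time have probability at most $C\ell^2e^{-c\ell}$. For the other paths, let $n_1$ be the first integer with $X_{n_1}\le5\ell/8$, and $n_2$ the first integer with $X_{t-n_2}\ge3\ell/8$. Then $n_1<t-n_2$, and the path descends by at least $\ell/8$ between these two times.

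For fixed $n_1$ and $n_2$, the increments of the three pieces are independent. The outer pieces, summed over $n_1$ and $n_2$, contribute at most $Cd(y)/\ell$ and $Cd(x)/\ell$. The middle piece, of duration $s\le\ell^2$, must have a prescribed increment, and one of its halves must move by at least $\ell/16$. Chebyshev's inequality for that half and the pointwise estimate for the other give at most $C(s/\ell^2)(1+s)^{-1/2}\le C/\ell$. Hence $G_t(y,x)\le Cd(x)d(y)/\ell^3$, and (6) follows.

*Proof of (7).* Since $X$ is a submartingale,

$$
y\le\tilde E_yX_\tau\le(\ell+C)\,\tilde P_y(X_\tau\ge\ell).
$$

By (9), $\tilde P_y(\tau>K_0\ell^2)\le Ce^{-cK_0}d(y)/\ell$. For $K_0$ large and $y\ge1$, the process thus exits through the top within a time $K_0\ell^2$ with probability at least $y/(4\ell)$. Given such an exit, the overshoot is less than 1 with probability $1-e^\beta/2>0$.

Combine this with (8), in which the terms $y<1$ are negligible by (9). Each subinterval of $W$ of length $K_0\ell^2$ contributes at least $c/\ell$ to the left side of (7), which proves it.

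Finally, (3) and (4) bound the mean number of lineages from height $y$ which leave $D$ through the top by

$$
U(y)=Cd(y)e^{\beta(y-\ell)}.\tag{10}
$$

This also covers $y\ge\ell$, where the number is 1. Since $d(y+m)\le d(y)+|m|$, we have $\sum_mp(m)U(y+m)\le CU(y)$.

### C. Returns to large sizes

A lineage can travel far in impact parameter only by returning to large sizes. Let $i_0,i_1,\dots$ be its successive levels and $t_0=0,t_1,\dots$ the birth times. Under $\tilde P$, the steps $i_{n+1}-i_n$ have positive mean. We can therefore fix small $\theta,\eta>0$ such that

$$
q^2:=e^{2\theta\eta}\,\tilde E\,2^{-2\theta(i_1-i_0)}<1.
$$

Given $K\ge1$, the *return* of the initial dipole is the first index $\nu$ with $r_{i_\nu}>Ke^{-\eta\nu}r_{i_0}$. Markov's inequality gives $\tilde P(\nu=n)\le K^{-2\theta}q^{2n}$. Also,

$$
\tilde E\big[e^{2\lambda t_n}(1+|X_{t_n}-X_0|)^2\big]\le Cn^2(1+C\lambda)^n.
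$$

Applying the Cauchy–Schwarz inequality and summing over $n$, we find

$$
\tilde E\big[e^{\lambda t_\nu}(1+|X_{t_\nu}-X_0|);\ \nu<\infty\big]\le CK^{-\theta}.\tag{11}
$$

Before the return, the sizes along the lineage add up to at most $Rr_{i_0}$, where $R=K/(1-e^{-\eta})$.

## III. Definition of the models

We use the parameter values simulated in Ref. [4]. Both models start with $N$ dipoles of level 0. Levels are restricted to $0\le i<\Lambda$. When the front is observed at time $t$, any finite cutoff $\Lambda\ge2v_ct$ is allowed.

### A. Model with impact parameter

In the AIP model, a dipole of level $i$ at position $b_0\in\mathbb R$ emits dipoles of level $j=i+m$ at rate $2^mp(m)$. The child is placed at

$$
b'=b_0\pm\tfrac12r_i+\tfrac12sr_j,\tag{12}
$$

where the sign is fair and $s$ is uniform on $(-1,1)$. The initial dipoles lie in $[-\frac12,\frac12]$.

Three consequences of (12) will be used:

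- the displacement is at most $(r_i+r_j)/2$;
- its density is at most $1/r_j$;
- for $j=i$, it is uniform on $(-r_i,r_i)$.

Without saturation, Eq. (3) holds for this model if each lineage is weighted by the ratio of its final size to its initial size.

Fix $\xi\in[\frac12,1]$. The child is vetoed if $N$ dipoles of its level already lie in one of the open windows of length $r_j$ centred at $b'$ or at $b'\pm(\xi-\frac12)r_j$. The rule of Ref. [4] is $\xi=1$, while $\xi=\frac12$ tests the amplitude only at the child's position. We need two properties of the rule:

- **(V1)** A half-open interval of length $r_j/2$ never contains more than $N$ dipoles of level $j$.
- **(V2)** If a child is vetoed, at least $N$ dipoles of its level lie within $\xi r_j$ of it.

The saturated process is obtained from the free one by deleting vetoed dipoles and their descendants. We call the remaining dipoles *real*.

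### B. Model at fixed impact parameter

The FIP model is the cascade of Sec. II A, with a veto on births at any level which already holds $N$ dipoles.

### C. Front velocity and statement of the results

Call a dipole *near* $b$ if its distance to $b$ is at most its size. In the FIP model, all dipoles count as near.

Let $\rho(t,b)$ be the largest level with at least $N/2$ near dipoles, or 0 if there is none. This window is twice as wide as in Ref. [4], so our upper bounds also apply to the definition used there.

Fix any bounded interval $I$ of positive length. Let $\overline V$ and $\underline V$ be the upper and lower limits, as $t\to\infty$ at fixed $N$, of

$$
\frac1{t|I|}\int_Idb\,\langle\rho(t,b)\rangle.
$$

**Theorem.** *For all sufficiently large $N$,*

$$
\overline V_{\rm FIP}(N),\ \overline V_{\rm AIP}(N)\le\mathcal V(N)+\frac C{\ln^3N},\tag{13}
$$

$$
\underline V_{\rm FIP}(N)\ge\mathcal V(N)-\frac C{\ln^3N}.\tag{14}
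$$

*If $\xi<1$, then also*

$$
\underline V_{\rm AIP}(N)\ge\mathcal V(N)-\frac{C\ln\ln N}{\ln^3N}.\tag{15}
$$

*The constants do not depend on $I$. In (15), the constant and the threshold for $N$ may depend on $\xi$.*

## IV. Analytical results

### A. Upper bound in both models

A lineage which outruns the velocity $v$ has many ancestors whose descendants cross the whole strip. Each dipole achieves this with weight $O(e^{-\beta\ell})$, and saturation limits the number of dipoles that can try. The complication is that the first descendant to cross may be far from $b$. We treat the AIP model first.

*Candidates.* Take a dipole $z$ and a number $w\ge0$. Place the strip so that $z$ is born at height $B-w$, where $B$ is a constant. Consider the free lineages from $z$ whose subsequent births all lie above $B$.

Along such a lineage, the first *candidate* is the first dipole born at height at least $\ell$. The next candidate is the first such dipole born at or after the return of the previous candidate, and so on.

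We claim that $K$ and $B$ can be fixed so that

$$
\tilde E_x\sum_{\rm candidates}e^{\lambda t}\le Cd(x)\qquad(x>0),\tag{16}
$$

where $t$ is the birth time of the candidate. To see this, cut the path into rounds. A round starting at height $x'$ lasts until the exit from $D$, which is immediate if $x'\ge\ell$. By (4), its weight is at most $C_0d(x')$. There are two cases.

- If the exit is through the top, one candidate is recorded, and the next round starts at its return.
- If the exit is through the bottom, the path contributes further only if it has drifted to 0 and its next birth is above $B$. The next round starts at that birth.

Let $s$ be the delay before the next round and $x''$ its starting height, with zero contribution if there is no next round. In the first case, the mean of $e^{\lambda s}d(x'')$ is at most $CK^{-\theta}$, by (11). In the second, it is at most $C(1+B)(e^\beta/2)^B$. Fix $K$ and $B$ so that both bounds are below $1/(2C_0)$. The contributions of successive rounds are then bounded by $C_0d(x)2^{-n}$, $n\ge0$, which proves (16).

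Say that $z$ is *$w$-good for $b$* if some candidate $z'$ lies within $2Rr_{z'}$ of $b$. The set of such $b$ has length at most $4R\sum_{z'}r_{z'}$. Apply the weighted form of (3), and use (16) after the first birth. Since candidates have height at least $\ell$, the mean length is at most $Cr_ze^{\beta(B-w-\ell)}$.

For a dipole of level $i$ at the origin, let

$$
f_i(b)=\int_0^\infty dw\,P(\text{it is }w\text{-good for }b).
$$

We have shown that

$$
\int_{\mathbb R}f_i(b)\,db\le Cr_ie^{-\beta\ell}.\tag{17}
$$

*Counting ancestors.* Now measure heights so that the initial dipoles are born at height 0. Suppose that

$$
H=\min(\rho(t,b),v_ct)-vt-\ell
$$

is positive. Choose a real dipole $z_*$ of level $\rho(t,b)$ near $b$. It was born at height at least $H+\ell$.

For $y\in[0,H]$, let $z$ be the last ancestor of $z_*$ whose birth height $x_z$ is at most $y$. Its level is at most $y+vt\le v_ct$. We claim that it is $(y-x_z)$-good for $b$.

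Indeed, after shifting $y$ to $B$, all later births lie above $B$, and $z_*$ is born above $\ell$. The lineage from $z$ to $z_*$ therefore has a last candidate $z'$. This candidate has no return up to and including $z_*$, since otherwise there would be a later candidate. By Sec. II C, $b$ lies within $2Rr_{z'}$ of $z'$.

Integrating over $y$ gives

$$
\max(H,0)\le\sum_{z\text{ real},\ i_z\le v_ct}\ \int_0^\infty dw\,\mathbf 1\{z\text{ is }w\text{-good for }b\}.\tag{18}
$$

Whether $z$ is real is decided at its birth, and its free cascade is independent of the past. In the mean of (18), each integral may therefore be replaced by $f_{i_z}(b-b_z)$. For the dipoles of level $i$, (V1) and (17) give

$$
\int_Idb\sum_zf_i(b-b_z)=\int du\,f_i(u)\,\#\{z:b_z+u\in I\}\le CNe^{-\beta\ell}(|I|+r_i).
$$

It remains to control levels above $v_ct$. By (3), the mean length of the set of $b$ having a near dipole of level $i$ is at most $2Ne^{-\beta(i-v_ct)}$. These levels thus add a quantity bounded in $t$ to the average of $\rho$.

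Summing over levels and dividing by $t|I|$, we obtain

$$
\overline V\le v_\ell+CNe^{-\beta\ell}.\tag{19}
$$

In the FIP model, call $z$ $w$-good if it has a candidate. The probability of this, integrated over $w$, is at most $Ce^{-\beta\ell}$. There are at most $N$ dipoles per level, so (18) again gives (19).

Finally, take $\ell$ equal to

$$
\ell_*=(\ln N+3\ln\ln N)/\beta.
$$

Then $v_{\ell_*}=\mathcal V(N)+O(\ln^{-3}N)$ and $Ne^{-\beta\ell_*}=\ln^{-3}N$. This proves (13).

### B. Local growth and iteration

From now on, $\xi<1$ in the AIP model.

Suppose that $n$ real dipoles each attempt, at rate at least $w$, to emit a dipole of level $j$ into an interval $J$. Except with probability $e^{-nws/8}$, they make at least $nws/2$ attempts in a time $s$. Either all attempts are accepted, or (V2) applies. In both cases,

$$
\#\{\text{dipoles of level }j\text{ within }\xi r_j\text{ of }J\}\ge\min(N,nws/2).\tag{20}
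$$

This holds whatever the other dipoles do. It provides three moves.

*Centring.* Suppose that the dipoles have size $r$ and lie within $\delta r$ of $b$, with $\delta\ge1$. A child of the same level lands within $(\delta-\frac{1+\xi}2)r$ of $b$ with probability at least $(1-\xi)/4$. Thus (20) replaces $\delta$ by $\delta-\frac{1-\xi}2$. This is where $\xi<1$ is needed.

*Advancing.* Starting from near dipoles of level $i$, (20) produces dipoles of level $i+1$ within $5r_{i+1}$ of $b$. A bounded number of centring steps then produces near ones. By making each step short, we advance one level in a time $1/(2v_c)$, at the cost of a constant factor in the number of dipoles.

*Growth.* For any integer $j\ge1$, the number of near dipoles at a given level grows as

$$
n\longrightarrow\min(N,2^jn)\quad\text{in a time }Cj,\text{ except with probability }2^{-j}.\tag{21}
$$

To see this, use centring with $\delta=1$, first for a time $8(j+1)/w$ and then $j$ times for a time $4/w$. The total failure probability is at most $e^{-(j+1)}+je^{-2(j+1)}$. Advancing and growth also hold in the FIP model, with positions ignored.

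*Iteration.* Both lower bounds will use a function $\Phi$ of the configuration. It is nondecreasing in time, and there is always a near dipole of level at least $\Phi-\ell$.

Suppose that, from every configuration with $\Phi\ge3\ell$, there is a stopping time $1\le S\le C_N$ such that

$$
\big\langle\min\{\Phi(S)-\Phi(0)-v'S,\ C_N\}\big\rangle\ge0.\tag{22}
$$

Here $0<v'<v_c$, the constant $C_N$ may depend on $N$, and the construction uses only nonnegative levels below $\Phi(0)+C_N$. Then $\underline V\ge v'$.

Indeed, the moves above bring $\Phi$ to $3\ell$ in a time which is bounded in probability, uniformly in the cutoff. Repeat (22) until time $t-\sqrt t$, stopping earlier if $\Phi\ge v_ct$. The cutoff is never reached. There are at most $t$ cycles, and the truncated increments are bounded and have nonnegative conditional means.

By Azuma's inequality, all their partial sums exceed $-t^{2/3}$ with probability tending to 1. On this event, $\Phi(t-\sqrt t)\ge v't-o(t)$. By (21), the remaining time suffices to produce $N$ near dipoles at a level at least $\Phi-\ell$, again with probability tending to 1. Since $\rho\ge0$, Fatou's lemma gives the bound after averaging over events and over $b$.

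### C. Lower bound in the FIP model

*A single cascade.* Start a free cascade at $x_0=\ell-1$, and take $W$ as in (7). Let $Z$ count the lineages whose first exit from $D$ occurs during $W$ and lands in $[\ell,\ell+1)$. By (3), (7) and (10),

$$
c|W|/\ell^3\le\langle Z\rangle\le C.\tag{23}
$$

Let $n_t(y)$ count the lineages at height $y$ which have stayed in $D$. Its mean is $e^{\beta(x_0-y)}G_t(x_0,y)$. Splitting each pair of lineages at the emission where they separate, and using (5) and (10), we get

$$
\begin{aligned}
\langle Z(Z-1)\rangle&\le2\int_0^{3\ell^3}\!dt\sum_{y,m}\langle n_t(y)\rangle\,p(m)\,U(y)U(y+m)\\
&\le C\sum_{0\le j\le\ell}d(j)^3e^{-\beta(\ell-j)}\le C.
\end{aligned}\tag{24}
$$

Call a birth at $x\in D$ *crowded* if $n_t(x)\ge M$ just before it. Let $Z'$ count the lineages contributing to $Z$ which have no crowded birth. Bounding the indicator of crowding by $n_t(x)/M$ gives

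$$
\langle Z-Z'\rangle\le\frac1M\int_0^{3\ell^3}\!dt\sum_{x,x'}\langle n_t(x)n_t(x')\rangle\,p(x-x')\,U(x).
$$

Put $\psi_t(x)=e^{\beta x}n_t(x)$. The coefficient of $\psi_t(x)\psi_t(x')$ in the sum is $Ce^{-\beta\ell}$ times the kernel $p(x-x')e^{-\beta x'}d(x)$. The sum of this kernel over $x'$ is at most $C(1+x)e^{-\beta x}$. Its sum over $x\in D$ is at most $C(1+x')^2e^{-\beta x'}$. Using $2\psi\psi'\le\psi^2+\psi'^2$, we find

$$
\langle Z-Z'\rangle\le\frac{Ce^{-\beta\ell}}M\int_0^{3\ell^3}\!dt\sum_xe^{-\beta x/2}\langle\psi_t(x)^2\rangle.\tag{25}
$$

The same splitting of pairs gives the identity

$$
\begin{aligned}
e^{-\beta x_0}\langle\psi_t(x)^2\rangle={}&e^{\beta x}G_t(x_0,x)\\
&+2\int_0^t\!ds\sum_{y,m}G_s(x_0,y)\,e^{\beta y}\,\tilde p(m)\,G_{t-s}(y,x)\,G_{t-s}(y+m,x).
\end{aligned}
$$

Bound the last factor by (6), with $\varepsilon<\min(\beta/2,\ln2-\beta)$, so that the sum over $m$ converges. Then apply (5) to the integrals over $t-s$ and $s$. With sums now over integers in $[0,\ell]$, Eq. (25) becomes

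$$
\begin{aligned}
\langle Z-Z'\rangle&\le\frac CM\Big[e^{\beta\ell/2}+\frac1{\ell^3}\sum_{x,y}d(x)d(y)^2e^{\beta y-\beta x/2+\varepsilon(\ell-y+x)}\Big]\\
&\le\frac{Ce^{\beta\ell}}{M\ell^3}.
\end{aligned}\tag{26}
$$

The factor $\ell^{-3}$ here is the origin of the term $3\ln\ln N$.

If $M|W|\ge C_1e^{\beta\ell}$ with $C_1$ large, then (23) and (26) give $\langle Z'\rangle\ge\langle Z\rangle/2$. The Cauchy–Schwarz inequality and (24) then yield

$$
P(Z'>0)\ge c\,(|W|/\ell^3)^2.\tag{27}
$$

*Several cascades.* In each free cascade, retain only the dipoles whose lineages stayed in $D$ up to their birth and had no crowded birth. At most $M$ dipoles per level are retained.

If $JM\le N$, then $J$ independent retained cascades, started from $J$ distinct real dipoles, can be coupled to the FIP process so that its occupation numbers dominate their sum. Indeed, emission rates increase with the occupation numbers, so every retained birth can be matched with a real attempt. If that attempt is vetoed, the level already holds $N\ge JM$ dipoles, and domination persists. In particular, if $Z'>0$ in one cascade, the level of the exiting dipole is occupied in the real process at the time of exit.

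*One cycle.* Let $\Phi$ be the largest occupied level. Put $T=\ell_*^3$ and $k_*=\lfloor\frac12\log_2\ell_*\rfloor$. For $1\le k\le k_*$, define

$$
W_k=\big[(2-2^{1-k})T,\ (2-2^{-k})T\big),
$$

$$
J_k=C_28^k,\qquad M_k=\lfloor N/J_k\rfloor,\qquad\ell_k=\ell_*-C_3k.
$$

Choose the integer $C_2$ large, and then $C_3$ large. Since $e^{\beta\ell_*}$ is comparable to $NT$, we have $M_k|W_k|\ge C_1e^{\beta\ell_k}$ for all these $k$.

By (21), the level $\Phi(0)$ holds $J_k$ dipoles at a time $s_k\le Ck$, except with probability $2^{-8k}$. Start $J_k$ cascades from them, in a strip of width $\ell_k$. By (27), the probability that none succeeds during $W_k$ is at most $\exp(-cJ_k4^{-k})\le2^{-8k}$.

Since $v_{\ell_*}-v_{\ell_k}\le Ck/T$, it follows that the event

$$
E_k=\{\Phi(t)\ge\Phi(0)+v_{\ell_*}t-C_4k\ \text{ for some }t\in W_k\}
$$

has probability at least $1-2^{1-8k}$. These are events of the real process, and we need no independence between them.

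Let $S$ be the first time at which one of these inequalities holds in its own window, or $S=2T$ if none does. The deficit of $\Phi(S)$ relative to $\Phi(0)+v_{\ell_*}S$ is at most $C_4k$ when $S\in W_k$, and at most $2v_cT$ otherwise. For $k\ge2$, $S\in W_k$ requires the failure of $E_{k-1}$. The positive part of the deficit therefore has mean at most

$$
C_4+\sum_{k\ge2}C_4k\,2^{1-8(k-1)}+2v_cT\,2^{1-8k_*}\le C_5.
$$

As $S\ge T$, Eq. (22) holds with $v'=v_{\ell_*}-C_5/T$. This proves (14).

### D. Lower bound in the AIP model

The coupling above fails in the AIP model, because the dipoles which cause a veto do not sit at the position of the vetoed child. We therefore use a narrower strip, in which any veto along a suitable lineage signals that the front has gained ground.

*A free lineage which reaches $b$.* In Sec. II C, now take $K=\ell^{6/\theta}$, and set $k=\lceil\log_2R\rceil=O(\ln\ell)$. Start from a dipole of size $r$, near $b$, at a height $x_0\in[2,\ell-k-1]$. Let $Z$ count the free lineages with the following properties.

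1. The first five births are at the initial level, and the sixth is $k$ levels higher. All six occur before time $1/v$.
2. The lineage first leaves $D$ by a birth in $[\ell,\ell+1)$, between $\ell^3$ and $2\ell^3$ units of time after the sixth birth.
3. No member from the sixth birth onwards has a return along the lineage.
4. The last member is near $b$.

Every member of such a lineage lies within $2R$ times its own size of $b$.

The mean number of initial segments satisfying property 1 is bounded below by a constant. By (7), the continuations satisfying property 2 have $\tilde E[e^{\lambda\tau};\,\cdot\,]\ge c$.

Those violating property 3 contribute at most $C\ell^5K^{-\theta}=C/\ell$ to this weight. Indeed, by (4), the sum of $e^{\lambda t}$ over members born before $\min(\tau,2\ell^3)$ has mean at most $C\ell^4$. By (11) and (4), a return of a given member, followed by the exit, has weight at most $C\ell K^{-\theta}$.

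Given the levels and times, the position of the fifth child has density at least $c/r$ on $[b-3r,b+3r]$. The remaining displacement is independent of this position, and is at most $2r$ by property 3. Property 4 thus has conditional probability at least $c\,r_{\rm last}/r$. The weighted form of (3) gives

$$
\langle Z\rangle\ge c\,2^{-k}e^{\beta(x_0-\ell)}.
$$

For the second moment, order each pair so that the second lineage is the one which leaves the last common ancestor first. Given the first lineage, the other emissions along it remain independent Poisson processes. The mean number of relevant emissions is at most $C\ell^4$, since the time available is $O(\ell^3)$ and there are $O(\ell)$ allowed levels, each with rate at most 1.

A child of level $j$ has position density at most $1/r_j$. If it is born at height $x$, it produces on average at most $2U(x)\le C\ell$ lineages which exit through the top and end near $b$. Hence $\langle Z^2\rangle\le C\ell^5\langle Z\rangle$, and

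$$
P(Z>0)\ge\ell^{-C}e^{\beta(x_0-\ell)}.\tag{28}
$$

*One cycle.* Choose $\ell$ by $N=\ell^{a_2}e^{\beta\ell}$, where the constant $a_2$ will be fixed last. Let $n_i$ be the number of near dipoles of level $i$, and set

$$
\Phi=\max_{i:\,n_i\ge1}\Big[i+\beta^{-1}\ln\min(n_i,e^{\beta\ell})\Big].
$$

At the start of the cycle, write $\Phi(0)=i+\beta^{-1}\ln n$, with $i$ attaining the maximum and $n=\min(n_i,e^{\beta\ell})$.

Take a constant $a_1\ge5$, and require $a_2\ge a_1$. By (21), after a time $s_1=O(\ln\ell)$ there are at least $\ell^{a_1}n$ near dipoles at level $i$, except with probability $\ell^{-5}$.

Place the strip so that their height $x_0$ at time $s_1$ is the point of $[2,\ell-k-1]$ closest to $\ell-\beta^{-1}\ln n$. At time $t$, the top of the strip is then at a level at least

$$
\Phi(0)+vt-C_6\ln\ell.\tag{29}
$$

The free cascades of these dipoles are independent. By (28), each has $Z>0$ with probability at least $\ell^{-C}/n$. For $a_1$ large, at least one does, except with probability $e^{-\ell}$. The corresponding lineage is either real or has a first vetoed member. So one of the following events occurs in the real process between times $s_1$ and $3\ell^3$.

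- **(A)** At a time $t\ge\ell^3$, $\Phi(t)$ is at least (29).
- **(B)** For some level $j$ whose height is in $[0,\ell+1]$, there are $N$ dipoles of level $j$ within $3Rr_j$ of $b$.

Wait for the first of these events, and end the cycle at time $3\ell^3$ if neither occurs. In case (A), end the cycle at once.

In case (B), apply (20) for a unit time to emissions with $m=-\lceil\log_23R\rceil$. This produces at least $N/(12R)$ dipoles within three times their size of $b$. Centre them, and then advance by $k'$ levels. These moves increase the height by at least $k'/2-C\ln\ell$ and leave at least $c^{k'+1}N/R$ near dipoles.

Choose $k'=O(\ln\ell)$ so that the gain in height is at least $C_6\ln\ell+1$. Then choose $a_2$ so large that the number of dipoles stays above $e^{\beta\ell}$ throughout. By (20), these moves fail with probability less than $\ell^{-5}$. End the cycle when they are complete. If they succeed, then $\Phi(S)\ge\Phi(0)+vS+1$.

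Now put $v'=v-(C_6\ln\ell+1)/\ell^3$. In both cases, $\Phi(S)-\Phi(0)-v'S\ge1$, except on an event of probability $O(\ell^{-5})$. On that event the same quantity is at least $-4v_c\ell^3$, so (22) holds.

Since $\beta\ell=\ln N-O(\ln\ln N)$, we have $v'=\mathcal V(N)-O(\ln\ln N/\ln^3N)$. This proves (15) and completes the proof of the theorem.

### E. The rescaling factor between AIP and FIP

Expanding (1) gives, for $|\ln(N'/N)|=O(\ln\ln N)$,

$$
\mathcal V(N')-\mathcal V(N)=\big(\pi^2\beta\sigma^2+o(1)\big)\frac{\ln(N'/N)}{\ln^3N}.
$$

By (13) and (14), there is therefore a constant $C_*$ such that, for all large $N$,

$$
\overline V_{\rm AIP}(N)<\underline V_{\rm FIP}(N')\qquad\text{whenever }N'\ge C_*N.\tag{30}
$$

Here we also used that the right side of (14) increases with $N$. Equation (30) includes the case $\xi=1$. Any factor which matches the velocities of the two models of Ref. [4] is thus bounded above as $N\to\infty$.

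In particular, the logarithmic rescaling overshoots:

$$
\underline V_{\rm FIP}\Big(\Big\lceil\frac{N\ln N}{\gamma_c}\Big\rceil\Big)-\overline V_{\rm AIP}(N)\ge\big(\pi^2\beta\sigma^2-o(1)\big)\frac{\ln\ln N}{\ln^3N}.
$$

For $\xi<1$, Eqs. (13) and (15) show in addition that both the upper and lower AIP velocities satisfy

$$
V_{\rm AIP}\ln2=\chi'(\gamma_c)-\frac{\pi^2\gamma_c\chi''(\gamma_c)}{2\ln^2N}+O\Big(\frac{\ln\ln N}{\ln^3N}\Big).
$$

The leading correction due to fluctuations is exactly the one-dimensional one.

## V. Conclusion

We have proved the velocity formula of Ref. [7], with its $3\ln\ln N$ term, for the fixed-impact-parameter saturation model. We have also shown that restoring the impact parameter can accelerate the front by no more than a constant rescaling of $N$, that is, of $1/\alpha_s^2$. Of the two possibilities left open in Ref. [4], only the constant factor is compatible with the large-$N$ limit. For vetoes with $\xi<1$, the locality assumption is established for the velocity through order $1/\ln^2N$.

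Some questions remain open. The AIP lower bound does not reach the coefficient of $\ln\ln N$, so we have not shown that the rescaling factor stays bounded away from zero. That bound also excludes the borderline veto $\xi=1$, for which the centring move fails. Our estimates are asymptotic and do not determine the value $3.8$ measured at moderate $N$, nor the diffusion coefficient of the front. Extending them to the full dipole kernel in two transverse dimensions would first require a definite saturation rule for dipoles which disappear when they split.

## References

[1] S. Munier and R. Peschanski, Phys. Rev. Lett. **91**, 232001 (2003).

[2] A. H. Mueller and A. I. Shoshi, Nucl. Phys. B **692**, 175 (2004).

[3] E. Iancu, A. H. Mueller and S. Munier, Phys. Lett. B **606**, 342 (2005).

[4] S. Munier, G. P. Salam and G. Soyez, *Travelling waves and impact-parameter correlations*, arXiv:0807.2870.

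[5] A. H. Mueller and S. Munier, *Correlations in impact-parameter space in a hierarchical saturation model for QCD at high energy*, arXiv:1002.4575.

[6] É. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997).

[7] É. Brunet, B. Derrida, A. H. Mueller and S. Munier, Phys. Rev. E **73**, 056126 (2006).

[8] J. Bérard and J.-B. Gouéré, Commun. Math. Phys. **298**, 323 (2010), arXiv:0811.2782.

[9] R. Ding and Q. Shi, *Branching Lévy processes with selection*, arXiv:2612.46562.

[10] C. Mueller, L. Mytnik and J. Quastel, Invent. Math. **184**, 405 (2011), arXiv:0902.3423.

[11] J. Berestycki, N. Berestycki and J. Schweinsberg, Ann. Probab. **41**, 527 (2013).

[12] P. Maillard, Probab. Theory Relat. Fields **166**, 1061 (2016).

[13] R. Pemantle, Ann. Appl. Probab. **19**, 1273 (2009).

[14] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sec. 5.1.
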